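# Machine learning phase transitions: A sharp converse to the Fisher information bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine-learning indicators of phase transitions are known to be limited by the square root of the Fisher information $\mathcal F$. This leaves open whether a large $\mathcal F$ must produce a signal. We prove that it does in every finite classical equilibrium system. The Bayes error of learning by confusion, measured in units of the tuning parameter, is at most $2\sqrt2/(e\sqrt{\mathcal F})$ at every trial point, for any Hamiltonian and any system size. The constant cannot be lowered. As a consequence, the confusion peak lies next to a point where $\mathcal F$ exceeds a quarter of its maximum, with no assumption on the shape of the distributions. We also prove converses for the supervised indicator and for quantum Gibbs states, and show that the regression indicator has no universal converse.

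---

*Introduction.*—A phase transition can be located from samples by training a predictive model and watching how its output or accuracy varies along a parameter sweep. Common schemes are supervised classification [1], learning by confusion [2], and regression of the tuning parameter [3]. Their Bayes-optimal predictors are known in closed form [4]. Arnold, Lörch, Holtorf, and Schäfer [5] bounded the indicators of all three schemes by the square root of the Fisher information (FI), which in equilibrium is a response function such as the heat capacity [6]. Their inequalities go in one direction, and the closeness of the two sides was tested numerically.

Two later developments are closest to this work. Kasatkin *et al.* [7] constructed a different classifier-based estimator and proved that it recovers the FI of a fixed system in the limit of vanishing parameter separation. Issa and Scalettar [8] wrote the Bayes error of learning by confusion as an overlap factor divided by $\sqrt{\mathcal F}$. They found this factor to be $\sqrt{2/\pi}$ for Gaussian data and $\ln2$ for two sharp phases, and measured it in lattice models. They concluded that the confusion peak follows the FI whenever the factor varies slowly, but gave no general bound on it. In statistics, the Bayes risk of one-sided tests in exponential families has been computed for many independent observations [9]. Such asymptotics do not cover a single critical configuration, whose fluctuations need not be Gaussian.

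In this Letter, we show that the overlap factor of a classical equilibrium system never exceeds $2\sqrt2/e$, and that this value is attained. The bound is pointwise and nonasymptotic. We use it to make the estimates of Ref. [5] two-sided and to locate the confusion peak without the slow-variation hypothesis of Ref. [8].

*Indicators from classification and regression.*—Let $P(x|\gamma)>0$ be a distribution on a finite state space, continuously differentiable in $\gamma$. Write $\mathbb E_\gamma$ for its average and $\mathcal F(\gamma)=\mathbb E_\gamma[(\partial_\gamma\ln P)^2]$ for its FI. We number the indicators as in Ref. [5]. A classifier $\hat y(x)\in[0,1]$ gives $I_1=|\partial_\gamma\mathbb E_\gamma\hat y|$. A regressor $\hat\gamma(x)$ with standard deviation $\sigma$ gives $I_3=\partial_\gamma\mathbb E_\gamma\hat\gamma/\sigma$.

For learning by confusion, place a trial point $\gamma$ midway between two points of a grid with spacing $\delta\gamma$. The two classes consist of samples drawn at $\gamma\pm s_i$, where $s_i=(i-\frac12)\delta\gamma$ and $i=1,\dots,l$. The window has half-width $W=l\,\delta\gamma$. If a classifier answers "right side" with probability $\phi(x)$, its summed error at distance $s$ is

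$$
f_\phi(s)=\mathbb E_{\gamma+s}[1-\phi]+\mathbb E_{\gamma-s}[\phi].\tag{1}
$$

The indicator is $I_2=1-\langle f_\phi\rangle$, where the brackets average over the $s_i$. We write $\delta\gamma=0$ for the continuous sweep, in which $s$ is uniform on $[0,W]$. Our main object is the Bayes error in units of the tuning parameter,

$$
w(\gamma)=W\,[1-I_2^{\rm opt}(\gamma)]=W\min_\phi\langle f_\phi\rangle .\tag{2}
$$

For a continuous sweep, $w\sqrt{\mathcal F}$ is the overlap factor of Ref. [8].

The bounds of Ref. [5] are $I_1,I_3\le\sqrt{\mathcal F}$ and, for $l=1$, $I_2\le\frac12\sqrt{\mathcal F}\,\delta\gamma+\mathcal O(\delta\gamma^2)$.

*Bounding the error from both sides.*—We first extend the known bound on $I_2$ to finite windows. This step is standard: it uses the statistical angle [10] and an integration over separations, as in the Ziv–Zakai method [11].

Let $p=\mathbb E_\gamma\phi$. The Cauchy–Schwarz inequality gives $|p'|\le\sqrt{p(1-p)\mathcal F}$. Hence $\vartheta=\arcsin\sqrt p$ obeys $|\vartheta'|\le\frac12\sqrt{\mathcal F}$, and also $I_1\le\frac12\sqrt{\mathcal F}$. Using $\sin^2a-\sin^2b=\sin(a+b)\sin(a-b)$, we find

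$$
f_\phi(s)\ge1-\sin\Big(\min\Big\{\frac\pi2,\ \frac12\int_{\gamma-s}^{\gamma+s}\!\sqrt{\mathcal F}\Big\}\Big).\tag{3}
$$

Suppose that $\sqrt{\mathcal F}\le\lambda$ within distance $\pi/2\lambda$ of $\gamma$, and that $W\ge\pi/2\lambda$. Then $f_\phi(s)\ge1-\sin\lambda s$ up to that distance. Comparing the grid sum of this decreasing function with its integral gives

$$
w(\gamma)\ge\frac{\pi/2-1}{\lambda}-\frac{\delta\gamma}2 .\tag{4}
$$

For $\delta\gamma=0$ and $W=\pi/2\lambda$, two outcomes with probabilities $\frac12(1\pm\sin\lambda s)$ at $\gamma+s$ saturate Eq. (4).

The converse concerns Gibbs families,

$$
P(x|\gamma)=P_0(x)\,e^{\gamma X(x)}/Z(\gamma),\tag{5}
$$

where $P_0>0$ and the nonconstant variable $X$ are arbitrary. In this case $\mathcal F=\operatorname{Var}X$. For a thermal sweep, $\gamma$ is the inverse temperature and $-X$ is the energy. **Our central result is that, for every family (5), every $\gamma$, and every window,**

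$$
\boxed{\;w(\gamma)\le\frac{C}{\sqrt{\mathcal F(\gamma)}}+\frac{\delta\gamma}{2},\qquad C=\frac{2\sqrt2}{e}=1.0405\ldots\;}\tag{6}
$$

Equivalently, $I_2^{\rm opt}\ge1-C/(W\sqrt{\mathcal F})-1/(2l)$.

Section S1 of the Supplemental Material proves that $w_\infty=\min_\phi\int_0^\infty f_\phi\,ds$ is at most $C/\sqrt{\mathcal F}$, and that a threshold on $X$ attains the minimum. For this classifier, $\partial_\gamma\mathbb E_\gamma\phi=\operatorname{Cov}(\phi,X)\ge0$, so $f_\phi$ decreases from $f_\phi(0)=1$. Therefore $\delta\gamma\sum_if_\phi(s_i)\le w_\infty+\delta\gamma/2$, which gives Eq. (6).

To see that $C$ is optimal, let $X$ take the values $-1,0,1$ with probabilities $q,1-2q,q$ at $\gamma$. By symmetry, $\phi=(1+X)/2$ is an optimal classifier. Since $\mathbb E_\gamma X=\partial_\gamma\ln Z$,

$$
w_\infty=\int_0^\infty(1-\mathbb E_{\gamma+s}X)\,ds=\ln\frac1q,\qquad w_\infty\sqrt{\mathcal F}=\sqrt{2q}\,\ln\frac1q .\tag{7}
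$$

The last expression equals $C$ at $q=e^{-2}$ and vanishes as $q\to0$. The overlap factor of an infinite sweep thus ranges over exactly $(0,C]$. In particular, a lower bound such as Eq. (4) has to involve the FI at nearby points.

Where $\mathcal F$ is maximal over the window, and $W\ge\pi/(2\sqrt{\mathcal F})$, Eqs. (4) and (6) give $0.57<w\sqrt{\mathcal F}<1.05$ for a continuous sweep. With several tuning parameters, Eq. (6) holds along each direction.

*Classical equilibrium systems.*—Equation (6) also controls the other indicators of a Gibbs family. Let $W_0=2C/\sqrt{\mathcal F(\gamma)}$.

For $l=1$, the rescaled indicator studied in Ref. [5] is $J=\lim_{\delta\gamma\to0}2I_2^{\rm opt}/\delta\gamma=\sum_x|\partial_\gamma P|$. It satisfies

$$
J(\gamma)\le\sqrt{\mathcal F(\gamma)}\le 2C\max_{|\gamma'-\gamma|\le W_0}J(\gamma').\tag{8}
$$

The left inequality is that of Ref. [5]. If the right one failed, we would have $J<1/W_0$ on the whole interval. Since $|\partial_\gamma\mathbb E_\gamma\phi|\le J/2$, every classifier would then have $f_\phi(s)>1-s/W_0$ for $0<s\le W_0$. This gives $w_\infty>W_0/2=C/\sqrt{\mathcal F}$, a contradiction. The optimal indicator therefore reaches at least 48% of $\sqrt{\mathcal F(\gamma)}$ within distance $W_0$ of every point $\gamma$.

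For the supervised indicator, train $\hat y$ on the two halves of a continuous window with $W\ge2W_0$. Let $Q_\pm(x)=\int_0^WP(x|\gamma\pm s)\,ds$. The cross-entropy optimum is $\hat y=Q_+/(Q_++Q_-)$ [4], so

$$
\int_0^Wf_{\hat y}\,ds=\sum_x\frac{2Q_+Q_-}{Q_++Q_-}\le2\sum_x\min(Q_+,Q_-)=2w\le W_0 .
$$

If $I_1<1/(4W_0)$ within distance $2W_0$ of $\gamma$, then $f_{\hat y}(s)>1-s/(2W_0)$ for $0<s\le2W_0$, and the integral exceeds $W_0$. Hence

$$
\max_{|\gamma'-\gamma|\le2W_0}I_1^{\rm opt}(\gamma')\ge\frac{\sqrt{\mathcal F(\gamma)}}{8C}.\tag{9}
$$

The regression indicator behaves differently. In Sec. S2 we give three-level systems in which $\max I_3^{\rm opt}/\max\sqrt{\mathcal F}$ is arbitrarily small. We also show that regression with the absolute-error loss does inherit a guarantee from Eq. (6).

We now locate the confusion peak. To cover the variants of the scheme together, let the error at trial point $\gamma$ weight the samples drawn at $\gamma'$ by a density $u_\gamma(\gamma')\ge0$. Call the resulting Bayes error $\mathcal E(\gamma)$. Let the trial points form a compact set, and let $\Lambda$ be the maximum of $\sqrt{\mathcal F}$ on this set. Assume that, for some $R\ge1$ and all trial points,

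$$
u_\gamma(\gamma')\le R\ \text{ for all }\gamma',\qquad u_\gamma(\gamma')\ge1\ \text{ for }|\gamma'-\gamma|\le\pi R/\Lambda .
$$

Sliding windows and the original scheme [2] have $R=1$ when $W$, or the distance from the trial points to the ends of the sweep, is at least $\pi/\Lambda$. Sweeps uniform in temperature and the class-balanced scheme [12] satisfy the assumption, after normalization, with a size-independent $R$. This requires that $\Lambda$ be large and that the trial points stay a fixed distance from the ends.

Then every minimizer $\gamma_\star$ of $\mathcal E$ has a neighbor $\gamma'$ with

$$
|\gamma'-\gamma_\star|\le\frac{\pi R}{\Lambda},\qquad\mathcal F(\gamma')>\frac{\Lambda^2}{4R^2}.\tag{10}
$$

Indeed, the bound on $w_\infty$ at the maximizer of $\mathcal F$ gives $\mathcal E(\gamma_\star)\le RC/\Lambda$. If no such neighbor existed, Eq. (4) with $\lambda=\Lambda/2R$ would give $\mathcal E(\gamma_\star)\ge R(\pi-2)/\Lambda$. This is impossible because $\pi-2>C$.

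For a system of $N=L^d$ sites, Eq. (10) has two consequences.

1. Suppose that $\Lambda^2/N\to\infty$ while $\mathcal F/N$ stays bounded outside every neighborhood of a point $\gamma_c$, as in the square-lattice Ising model [13]. Then $\gamma_\star\to\gamma_c$.
2. Suppose that $\Lambda^2\ge c_1L^{2/\nu}$ and $\mathcal F(\gamma)\le c_2L^d|\gamma-\gamma_c|^{-\alpha}$, with $\alpha=2-d\nu>0$. Then $|\gamma_\star-\gamma_c|=\mathcal O(L^{-1/\nu})$.

Both hypotheses concern the FI alone. Neither requires a limiting shape for the error curve. The second consequence also bounds the finite-size shift for the class-balanced scheme, whose scaling was posed as an open question in Ref. [8].

*Quantum systems.*—For any fixed measurement, the classical FI is at most the quantum FI $\mathcal F^Q$ [14]. Equations (3) and (4) therefore hold with $\mathcal F^Q$ in place of $\mathcal F$.

For a converse, consider Gibbs states $\rho(\gamma)\propto e^{-\mathcal H_0+\gamma V}$ on a finite-dimensional space, where $\mathcal H_0$ and $V$ need not commute. Define

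$$
\kappa=\frac1{12}\max_{|\gamma'-\gamma|\le W}\operatorname{tr}\big(\rho(\gamma')\,[V,[\mathcal H_0,V]]\big).
$$

In Sec. S3 we prove that measuring $V$ along a continuous sweep achieves

$$
I_2^{\rm opt}(\gamma)\ge1-\frac{8}{W\sqrt{\mathcal F^Q(\gamma)}}-\frac{7\kappa}{\mathcal F^Q(\gamma)}.\tag{11}
$$

For bounded finite-range interactions at fixed temperature, $\kappa=\mathcal O(N)$. The last term then vanishes at any transition where $\mathcal F^Q/N$ diverges.

At a maximum of $\mathcal F^Q$ with $\mathcal F^Q\ge28\kappa$, measuring $V$ reaches $I_2^{\rm opt}\ge\frac12$ at $W=32/\sqrt{\mathcal F^Q}$. By Eq. (3), no measurement reaches this value for $W<1/\sqrt{\mathcal F^Q}$. Measuring the swept operator thus gives the best possible resolution up to a constant factor. For a transverse field, this only requires snapshots in one product basis.

*Conclusion.*—In classical equilibrium, a large FI forces a small classification error, with optimal constant $2\sqrt2/e$. The peak heights of the two Bayes-optimal classification indicators are therefore of the same order as $\sqrt{\mathcal F}$, and the confusion peak lies where the FI is large. Least-squares regression offers no such guarantee. These statements concern optimal predictors. For a trained network, its excess error must be added to Eq. (6).

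*Outlook.*—Equation (10) bounds the finite-size shift of the peak but does not determine its amplitude. Equation (11) becomes uninformative at zero temperature, and we have not optimized its constants. A converse for ground states, and the best constants in Eqs. (8) and (9), remain open.

---

# Supplemental Material

## S1. The sharp inequality

**Theorem.** *For every Gibbs family (5) and every $\gamma$, one has $w_\infty^2\,\mathcal F(\gamma)\le8/e^2$. A threshold on $X$ attains the minimum defining $w_\infty$.*

The proof reduces the distribution of $X$ to three levels and then solves the three-level problem. Comparison with a law on a few atoms is familiar from moment inequalities such as Bennett's [15]. Here the comparison must hold at all parameter values simultaneously. Throughout, $\mathbb E=\mathbb E_\gamma$ and $(a)_+=\max(a,0)$.

### A. Reduction to three levels

Let $\mathcal Z(s)=\mathbb Ee^{sX}$, so that $P(x|\gamma+s)=P(x|\gamma)e^{sX(x)}/\mathcal Z(s)$. Define

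$$
a_\pm(t)=\int_0^\infty\frac{e^{\pm st}}{\mathcal Z(\pm s)}\,ds .
$$

Minimizing over $\phi(x)$ separately for each $x$ gives $w_\infty=\mathbb E\min\{a_+(X),a_-(X)\}$.

Both functions are finite and continuous on $(\min X,\max X)$. The function $a_+$ increases and diverges at the upper end, while $a_-$ decreases and diverges at the lower end. They therefore cross exactly once, and the optimal classifier thresholds $X$ at the crossing.

Shifting or rescaling $X$, while keeping the distribution at the trial point fixed, leaves $w_\infty^2\mathcal F$ unchanged. We may thus assume that

$$
a_+(0)=a_-(0),\qquad w_\infty=1 .
$$

Then $X$ takes both signs. Since $\mathcal F\le\mathbb EX^2$, it suffices to show that $\mathbb EX^2\le8/e^2$.

Write $X_\pm=(\pm X)_+$ and define the positive numbers

$$
B=\frac{\mathbb EX_+^3}{\mathbb EX_+^2},\quad q=\frac{\mathbb EX_+^2}{B^2},\qquad A=\frac{\mathbb EX_-^3}{\mathbb EX_-^2},\quad q'=\frac{\mathbb EX_-^2}{A^2}.
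$$

Thus $\mathbb EX^2=qB^2+q'A^2$. Set $r=1-q-q'$, $k=qe^B$, and $j=q'e^A$. Finally, define

$$
K(q,q',\rho)=\int_0^\infty\frac{q\,du}{q+re^u+q'e^{(1+\rho)u}},\qquad\Delta=K(q,q',A/B)-K(q',q,B/A).
$$

**Proposition (three-level constraints).** *One has $r\ge0$ and*

$$
\ln k\le\Delta,\qquad\ln j\le-\Delta,\qquad k\le1+q,\qquad j\le1+q'.\tag{S1}
$$

*Proof.* For $s\ge0$, let $m_\pm=\mathbb E[e^{sX_\pm}-1]$ and $n_\pm=\mathbb E[1-e^{-sX_\pm}]$. Then $\mathcal Z(\pm s)=1+m_\pm-n_\mp$. Because $a_+(0)=a_-(0)$, for every $\theta\in[0,1]$ we have

$$
\min\{a_+(X),a_-(X)\}=\theta a_+(0)+(1-\theta)a_-(0)-[a_+(0)-a_+(-X_-)]-[a_-(0)-a_-(X_+)] .
$$

Averaging gives

$$
1=\int_0^\infty\frac{\theta-n_-}{1+m_+-n_-}\,ds+\int_0^\infty\frac{1-\theta-n_+}{1+m_--n_+}\,ds .\tag{S2}
$$

The following three functions are convex on $x>0$:

$$
\frac1{x^2},\qquad\frac{e^{sx}-1}{x^2}=\frac sx+\sum_{i\ge2}\frac{s^ix^{i-2}}{i!},\qquad\frac{1-e^{-sx}}{x^2}=\int_0^s\frac{e^{-ux}}{x}\,du .
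$$

Apply Jensen's inequality to them under the law of $X$ reweighted by $X_+^2/\mathbb EX_+^2$, which has mean $B$. This yields, for all $s\ge0$,

$$
\Pr(X>0)\ge q,\qquad m_+\ge q(e^{sB}-1),\qquad n_+\ge q(1-e^{-sB}).
$$

The analogous bounds hold for $X_-$, with $q'$ and $A$. In particular, $r\ge0$.

For $\theta\in[0,1]$, the function $(\theta-n)_+/(1+m-n)$ is nonincreasing in both $m\ge0$ and $n\in[0,1)$. We may therefore take positive parts in Eq. (S2) and insert the lower bounds. With $\tilde{\mathcal Z}(s)=r+qe^{sB}+q'e^{-sA}$, we obtain

$$
1\le\int_0^\infty\frac{\big(\theta-q'+q'e^{-sA}\big)_+}{\tilde{\mathcal Z}(s)}\,ds+\int_0^\infty\frac{\big(1-\theta-q+qe^{-sB}\big)_+}{\tilde{\mathcal Z}(-s)}\,ds .\tag{S3}
$$

First choose $\theta=1-q$. The second integral in Eq. (S3) is then $K(q,q',A/B)/B$. To evaluate the first, note that

$$
B\,\frac{r+q'e^{-sA}}{\tilde{\mathcal Z}(s)}=\frac{d}{ds}\big[sB-\ln\tilde{\mathcal Z}(s)\big]-\frac{Aq'e^{-sA}}{\tilde{\mathcal Z}(s)} .
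$$

The right side integrates to $\ln(1/q)-K(q',q,B/A)$. Hence $B\le\ln(1/q)+\Delta$, which is $\ln k\le\Delta$.

Next choose $\theta=1/(1+q)$, and use only the weaker bounds $m_-,n_-\ge0$ for the negative part. This gives

$$
1\le\int_0^\infty\frac{\theta\,ds}{1-q+qe^{sB}}+\int_0^S\Big(1-\frac{\theta}{1-q+qe^{-sB}}\Big)ds ,
$$

where the second integrand changes sign at $S=B^{-1}\ln(1+1/q)$. The two terms proportional to $\theta$ have the same magnitude, $\theta\ln(1/q)/[B(1-q)]$, and cancel. Thus $1\le S$, which is $k\le1+q$.

The remaining two inequalities follow from the reflection $X\to-X$, which reverses the sign of $\Delta$. ∎

### B. Controlling the asymmetry

**Proposition (bound on $\Delta$).** *If $r>0$, then*

$$
\Delta\le\frac{\ln(1/r)}{1-r}\,(q-q')_++\ln(1/r)\,\frac{(B-A)_+}{A+B}.\tag{S4}
$$

*Proof.* Let $K_1=K(q,q',1)$ and $K_2=K(q',q,1)$. If $A\ge B$, then $\Delta\le K_1-K_2$, because $K$ decreases in $\rho$.

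If $A<B$, let $\eta=(B-A)/(A+B)$. The substitutions $u\to(1\pm\eta)u$ give

$$
K(q,q',A/B)\le(1+\eta)K_1,\qquad K(q',q,B/A)\ge(1-\eta)K_2 .
$$

Hence $\Delta\le K_1-K_2+\eta(K_1+K_2)$.

With $\zeta=e^{-u}$, we have $K_1=\int_0^1q\zeta\,d\zeta/D_1$ and $K_2=\int_0^1q'\zeta\,d\zeta/D_2$, where

$$
D_1=q\zeta^2+r\zeta+q',\qquad D_2=q'\zeta^2+r\zeta+q .
$$

Since $D_1\ge\zeta(1-q+q\zeta)$, we get $K_1\le-\ln(1-q)$. Likewise $K_2\le-\ln(1-q')$, so $K_1+K_2\le\ln(1/r)$.

For the difference, we use $qD_2-q'D_1=(q-q')(r\zeta+1-r)$. The Cauchy–Schwarz inequality gives $(q\zeta^2+q')(q'\zeta^2+q)\ge(1-r)^2\zeta^2$, and therefore

$$
D_1D_2\ge\zeta\,(r\zeta+1-r)\,\big(r+(1-r)\zeta\big).
$$

It follows that

$$
K_1-K_2\le(q-q')_+\int_0^1\frac{d\zeta}{r+(1-r)\zeta}=(q-q')_+\frac{\ln(1/r)}{1-r}.\qquad∎
$$

### C. Proof of the theorem

All decimals below are rounded values of elementary expressions.

Let $\psi(z)=z\ln^2z$. On $(0,1)$ its maximum is $M=4/e^2$, attained at $z_0=e^{-2}$, and $\psi'''=-2z^{-2}\ln z>0$. With $z=e^{-B}$ and $z'=e^{-A}$, we have

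$$
q=kz,\qquad q'=jz',\qquad\mathbb EX^2=k\psi(z)+j\psi(z').
$$

Suppose, for a contradiction, that $\mathbb EX^2>2M$. Then $k+j>2$, while Eq. (S1) gives $kj\le1$. By reflection we may assume $k\ge j$. Write $k=1+\varepsilon=e^\tau$. Then $\varepsilon>0$ and $1-\varepsilon<j\le1/k$, and

$$
k[M-\psi(z)]+j[M-\psi(z')]<M(k+j-2)\le M\varepsilon^2/k .\tag{S5}
$$

We will show that $\Delta<\tau$, contrary to Eq. (S1).

*Step 1: $z$ and $z'$ are small.* The constraint $k\le1+q$ says that $\varepsilon/k\le z$. Equation (S5) then implies that $\chi(z)=\psi(z)+Mz^2-M$ is positive.

On the other hand, $\chi\le0$ on $[0.2,1]$. Indeed, $\chi(0.2)<-0.001$, $\chi'(0.2)<-0.4$, and $\chi(1)=0$, and $\chi$ is first concave and then convex because $\chi'''>0$. Consequently,

$$
z<0.2,\qquad\varepsilon<0.25,\qquad j>0.75,\qquad\tau<0.2232 .
$$

Since $kj>1-\varepsilon^2$, Eq. (S5) also gives $M-\psi(z')<M/15<0.0361$. As $M-\psi(0.22)>0.0369$ and $\psi$ decreases on $[z_0,1]$, we conclude that $z'<0.22$.

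*Step 2: $z$ and $z'$ are close to $z_0$.* The ratio

$$
\frac{M-\psi(\zeta)}{(\zeta-z_0)^2}=-\int_0^1(1-t)\,\psi''\big(z_0+t(\zeta-z_0)\big)\,dt
$$

decreases in $\zeta$ and exceeds $5.15$ at $\zeta=0.22$. For $\varepsilon<0.25$ we also have $\varepsilon<1.121\,\tau$ and $\varepsilon^2/k=4\sinh^2(\tau/2)<1.0042\,\tau^2$. Equation (S5) therefore yields

$$
k(z-z_0)^2+j(z'-z_0)^2<\frac{M}{5.15}\frac{\varepsilon^2}{k}<0.1056\,\tau^2 .\tag{S6}
$$

Apply the Cauchy–Schwarz inequality, using $k+j<2.05$ and $1/k+1/j<32/15$. This gives

$$
k|z-z_0|+j|z'-z_0|<0.466\,\tau,\qquad|z'-z|<0.475\,\tau .\tag{S7}
$$

It follows that $q+q'<2.05\,z_0+0.466\,\tau<0.382$. Hence $r>0$, and the coefficients in Eq. (S4) satisfy

$$
\ln(1/r)<0.482,\qquad\frac{\ln(1/r)}{1-r}<1.26 .
$$

*Step 3: the case $A\ge B$.* Since $k-j<2\varepsilon$, Eq. (S7) gives

$$
q-q'<2\varepsilon z_0+0.466\,\tau<0.77\,\tau .
$$

By Eq. (S4), $\Delta<1.26\times0.77\,\tau<0.98\,\tau$.

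*Step 4: the case $A<B$.* Let $\omega=z'-z$, so that $0<\omega<0.475\,\tau$. The first inequality in Eq. (S6) gives $|z-z_0|<0.3244\,\varepsilon/k\le0.3244\,z$, so $z>0.102$. Therefore

$$
B-A=\ln(z'/z)<\omega/0.102,\qquad A+B>\ln5+\ln(1/0.22)>3.12 .
$$

The second term in Eq. (S4) is thus less than $1.52\,\omega$. Moreover,

$$
q-q'=(k-j)z-j\omega<0.449\,\tau-0.75\,\omega ,
$$

and the right side is positive. Hence

$$
\Delta<1.26\,(0.449\,\tau-0.75\,\omega)+1.52\,\omega<0.84\,\tau .
$$

Both cases contradict $\tau\le\Delta$. Thus $\mathbb EX^2\le2M=8/e^2$. ∎

## S2. Regression

**Proposition (no converse for $I_3$).** *There are three-level Gibbs families and uniform continuous sweeps for which $\max I_3^{\rm opt}/\max\sqrt{\mathcal F}$ is arbitrarily small.*

*Proof.* Fix $d,\epsilon\in(0,1]$. Let $X$ take the values $0,1,1+d$, with probabilities $p_0,p_1,p_2$ proportional to $1,\ e^\gamma,\ \epsilon e^{(1+d)\gamma}$. Sweep over $[-1,b]$. At $\gamma=0$ we have $\mathcal F\ge p_0p_1\ge1/9$.

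The least-squares optimum is the posterior mean. Its three values satisfy $y_0<y_1<y_2$, because the likelihood ratios are monotone. As $b\to\infty$, $p_0$ and $p_1$ decay exponentially along the sweep, while $p_2\to1$. Hence $y_0$ and $y_1$ converge, $y_2\to\infty$, and $\eta=(y_1-y_0)/(y_2-y_1)\to0$.

Let $\chi_1$ and $\chi_2$ be the indicator functions of $X\ge1$ and $X=1+d$. Then $X=\chi_1+d\chi_2$, and $\hat\gamma$ is an increasing affine function of $\eta\chi_1+\chi_2$. Since $\operatorname{Cov}(\chi_1,\chi_2)=p_0p_2\ge0$,

$$
I_3^{\rm opt}=\frac{\operatorname{Cov}(\hat\gamma,X)}{\sigma}\le\frac{p_0p_2+d\,p_2(1-p_2)+2\eta\,p_0(1-p_0)}{\sqrt{p_2(1-p_2)}} .
$$

The square of the first term is at most $\epsilon e^{(1+d)\gamma}/(1+e^\gamma)^3\le\epsilon$. The second term is at most $d/2$. The third is at most $2\eta\sqrt{p_0/p_2}\le2e\eta/\sqrt\epsilon$. Thus, uniformly over the sweep,

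$$
I_3^{\rm opt}\le\sqrt\epsilon+d/2+2e\eta/\sqrt\epsilon .
$$

Choose $\epsilon$ and $d$ small, and then $b$ large. ∎

**Proposition (absolute-error loss).** *For a Gibbs family swept uniformly over $[a,b]$, the posterior median $\hat\gamma$ has mean absolute error at most*

$$
\frac{C}{b-a}\int_a^b\frac{d\gamma}{\sqrt{\mathcal F(\gamma)}} .
$$

*Proof.* The distance between $\hat\gamma$ and the true parameter is the length of the set of trial points $\gamma$ that separate them. For each $\gamma$, comparing $\hat\gamma$ with $\gamma$ is the Bayes classifier for the split $[a,\gamma]\cup[\gamma,b]$. Its error probability is at most $w_\infty(\gamma)/(b-a)$. Integrate over $\gamma$ and apply the theorem of Sec. S1. ∎

## S3. Quantum Gibbs states

We use Stahl's theorem [16]: if $H$ is a Hermitian matrix and $T$ is positive semidefinite, then $t\mapsto\operatorname{tr}e^{H-tT}$, for $t\ge0$, is the Laplace transform of a positive measure.

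**Proposition.** *Equation (11) holds whenever $\mathcal F^Q(\gamma)>0$.*

*Proof.* Let $Z(\gamma)=\operatorname{tr}e^{-\mathcal H_0+\gamma V}$. Define $\mu=\partial_\gamma\ln Z=\operatorname{tr}\rho V$ and $G=\partial_\gamma\mu$.

We first compare $G$ with $\mathcal F^Q$ and with the variance of $V$. Work in an eigenbasis of $\rho$, with eigenvalues $p_i$, and set $\bar V=V-\mu$. Let $A_{ij}$ and $L_{ij}$ be the arithmetic and logarithmic means of $p_i$ and $p_j$. Duhamel's formula gives $(\partial_\gamma\rho)_{ij}=L_{ij}\bar V_{ij}$, so

$$
\mathcal F^Q=\sum_{ij}|\bar V_{ij}|^2\frac{L_{ij}^2}{A_{ij}},\qquad G=\sum_{ij}|\bar V_{ij}|^2L_{ij},\qquad\operatorname{Var}V=\sum_{ij}|\bar V_{ij}|^2A_{ij}.
$$

With $h=\frac12\ln(p_i/p_j)$, we have $A_{ij}/L_{ij}=h\coth h\in[1,1+h^2/3]$. Also,

$$
\sum_{ij}|V_{ij}|^2(p_i-p_j)\ln(p_i/p_j)=\operatorname{tr}\big(\rho\,[V,[\mathcal H_0,V]]\big).
$$

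Throughout the window, therefore,

$$
\mathcal F^Q\le G,\qquad\operatorname{Var}V\le G+\kappa .\tag{S8}
$$

The second inequality is due to Harris [17].

Apply Stahl's theorem with $T=V+\|V\|$, starting from a parameter value to the right of the window. It shows that $Z$ is the partition function of a classical exponential family, whose natural variable $\xi$ has variance $G$. Let $\xi,\xi'$ be independent copies at $\gamma$, and write $G_0=G(\gamma)$. Convexity of $u\mapsto\cosh\sqrt u$ gives

$$
\Phi(s):=\ln\frac{Z(\gamma+s)Z(\gamma-s)}{Z(\gamma)^2}=\ln\mathbb E\cosh\big(s(\xi-\xi')\big)\ge\ln\cosh\big(s\sqrt{2G_0}\big).
$$

Set $s_0=2/\sqrt{G_0}$. If $W\le s_0$, the right side of Eq. (11) is negative and there is nothing to prove. Otherwise, since $\Phi$ is convex and $\Phi(0)=0$,

$$
g:=\frac{\mu(\gamma+s_0)-\mu(\gamma-s_0)}2=\frac{\Phi'(s_0)}2\ge\frac{\Phi(s_0)}{2s_0}>0.5346\sqrt{G_0}.
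$$

Measure $V$ and threshold the outcome at the midpoint $t$ of $\mu(\gamma\pm s_0)$. For $s_0\le s\le W$, Chebyshev's inequality and Eq. (S8) bound the error probability at $\gamma+s$ by

$$
\frac{\mu'(\gamma+s)+\kappa}{[\mu(\gamma+s)-t]^2}.
$$

Its integral over $[s_0,W]$ is at most $1/g+W\kappa/g^2$. The same holds on the left of $\gamma$, and the range $s\le s_0$ contributes at most $2s_0$. Hence

$$
w\le2s_0+\frac2g+\frac{2W\kappa}{g^2}\le\frac8{\sqrt{G_0}}+\frac{7W\kappa}{G_0}.
$$

Dividing by $W$ and using $G_0\ge\mathcal F^Q(\gamma)$ proves Eq. (11). ∎
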